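# The quenched connective constant of the uniform infinite planar quadrangulation is smaller than 9/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expected number of $n$-step self-avoiding walks on the uniform infinite planar quadrangulation (UIPQ) has growth rate $9/2$. We prove that the almost sure growth rate is strictly smaller, answering a question of Caraceni and Curien. The exponential gap holds uniformly for the number of copies of any prescribed plane tree, and for the total number of subtrees. We also prove their conjecture that the UIPQ and the folded half-plane quadrangulation have mutually singular laws. The starting point is the bijection of Fredes and Sepúlveda, which cuts a map open along a subtree.

## 1. Introduction

The UIPQ $Q_\infty$ is the local limit of uniform rooted quadrangulations of the sphere [K]. Let $t$ be a rooted plane tree with $n$ edges. For a rooted quadrangulation $Q$, let $N_t(Q)$ be the number of subtrees of $Q$ that contain the root edge and are isomorphic to $t$ as rooted plane trees. When $t$ is a path rooted at one end, $N_t$ counts the $n$-step self-avoiding walks that start with the root edge. For a probability measure $\nu$ on rooted plane trees with $n$ edges, put $N_\nu=\sum_t\nu(t)N_t$.

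The mean $\mathbb E N_t(Q_\infty)$ depends only on $n$ and has order $\sqrt n\,(9/2)^n$ (see Section 2). So the *annealed* growth constants are $9/2$ for self-avoiding walks and $4\cdot 9/2=18$ for subtrees. The *quenched* connective constant is
$$\mu(Q_\infty)=\limsup_{n\to\infty}\ \#\{n\text{-step self-avoiding walks from the root vertex}\}^{1/n}.$$

### Previous results

The first moment gives $\mu(Q_\infty)\le 9/2$. To my knowledge this is the best previously known upper bound.

Caraceni and Curien [CC] studied the annealed models $Q^\to$ and $Q^\leftrightarrow$, which carry a one-sided and a two-sided infinite self-avoiding walk. The first is obtained by folding the boundary of a half-plane quadrangulation onto itself, and the second by gluing two half-planes. They proved that $Q^\leftrightarrow$ and $Q_\infty$ have singular laws, and deduced that the number of walks is typically negligible compared with its mean. This gives no exponential gap. They asked whether $\mu(Q_\infty)=9/2$, and conjectured that $Q^\to$ and $Q_\infty$ are singular as well.

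Gwynne and Miller [GM] identified the scaling limits of the annealed models, which [CC] suggests as a possible route to the singularity conjecture. For a different random graph, the supercritical percolation cluster of $\mathbb Z^2$, Lacoin [L] proved that the quenched and annealed connective constants differ.

### New results

**Theorem 1.** There are constants $c>0$ and $C<\infty$ such that, for every $n\ge2$ and every probability measure $\nu$ on rooted plane trees with $n$ edges,
$$\mathbb P\big(N_\nu(Q_\infty)\ge e^{-cn}(9/2)^n\big)\le Ce^{-cn}.$$

**Corollary 2.** Almost surely,
$$\mu(Q_\infty)\le \tfrac92e^{-c}<\tfrac92 .$$
Also, almost surely, the number of $n$-edge subtrees containing the root vertex has upper growth rate at most $18e^{-c}<18$.

**Theorem 3.** The laws of $Q_\infty$ and $Q^\to$ are mutually singular.

The constant $c$ produced by the proof is very small, and we do not determine $\mu(Q_\infty)$.

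### Method

Fredes and Sepúlveda [FS] showed that cutting a map along a subtree gives a map with a simple boundary, whose law does not depend on the shape of the tree. For paths this is the earlier "zipper" of [CM, CC]. We use it to show that, whatever its shape, all but an exponentially small annealed fraction of the copies of an $n$-edge tree satisfy two bounds at each fixed scale $r$. They can be covered by $O(n/r^2)$ sets of diameter $r$, and their $r$-neighbourhood has $O(nr^2)$ vertices (Section 4).

In Section 3 we show that, in any planar graph, independent percolation makes such sets exponentially rarer than the first moment predicts. That argument is inspired by the coarse graining and two-body changes of measure in [GLT, L]. Section 5 finds an exact independent percolation inside a random quadrangulation and proves Theorem 1. Section 6 proves Theorem 3.

**Notation.** Throughout, $g=1/12$ and $\kappa=9/2$. For a vertex set $X$, let $B_r(X)$ be the set of vertices within distance $r$ of $X$. Let $\operatorname{cov}_r(X)$ be the least number of sets of diameter at most $r$ that cover $X$. Distances are taken in the ambient graph. A vertex of a rooted quadrangulation is *black* if its distance from the root vertex is even, and *white* otherwise. The constants $c,C$ may change from line to line.

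## 2. Cutting along a tree

Let $\mathcal S_{n,f}$ be the set of rooted quadrangulations with a simple boundary of length $2n$ and $f\ge1$ inner faces. Put $\mathcal S_n=\bigcup_f\mathcal S_{n,f}$. Write $|q|$ for the number of inner faces of $q$, and $\partial q$ for its set of boundary vertices. By [BG] (see also [CC, §1.1]),
$$|\mathcal S_{n,f}|\underset{f\to\infty}{\sim}\Gamma_n12^ff^{-5/2},\qquad \Gamma_n\asymp n^{1/2}\kappa^n,\qquad Z_n:=\sum_{q\in\mathcal S_n}g^{|q|}\asymp n^{-5/2}\kappa^n. \tag{1}$$
A uniform element of $\mathcal S_{n,f}$ converges locally as $f\to\infty$ [CM]. Let $\mathbb P_n(q)=g^{|q|}/Z_n$ be the Boltzmann law on $\mathcal S_n$.

The set $\mathcal S_1$ is identified with the set of finite rooted quadrangulations of the sphere. We give it the measure $W(Q)=g^{|Q|}$, of total mass $Z_1=1/3$.

**The bijection** [FS, Theorem 1.1 and §3.1]. *Fix a rooted plane tree $t$ with $n$ edges. Gluing the boundary edges of $q\in\mathcal S_{n,f}$ in pairs, following the contour of $t$, is a bijection onto the pairs $(Q,T)$ in which $Q$ is a rooted quadrangulation with $f$ faces and $T$ is a subtree counted by $N_t(Q)$.*

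Consequently, for every $F\ge0$,
$$\sum_QW(Q)\sum_{T\cong t}F(Q,T)=Z_n\,\mathbb E_n\big[F(\operatorname{glue}_t(q))\big]. \tag{2}$$

Gluing preserves colours and does not increase distances. A shortest path from a vertex of $Q$ to $T$ lifts to a path in $q$ ending on $\partial q$. Therefore
$$|B_r(V(T))|\le|B_r(\partial q)|,\qquad \operatorname{cov}_r(V(T))\le\operatorname{cov}_r(\partial q). \tag{3}$$

If $Q_f$ is uniform with $f$ faces, then $\mathbb EN_t(Q_f)=|\mathcal S_{n,f}|/|\mathcal S_{1,f}|\to\Gamma_n/\Gamma_1$. The size-biased law of $N_t(Q_f)$ is the law of $N_t$ on the gluing of a uniform element of $\mathcal S_{n,f}$. These laws are tight by local convergence, so the variables $N_t(Q_f)$ are uniformly integrable. Thus $\mathbb EN_t(Q_\infty)=\Gamma_n/\Gamma_1$, which is the mean quoted in the introduction.

The next lemma lets us work with finite maps. Let $\mathrm{Ball}_n(Q)$ be the union of the faces having a vertex within distance $n$ of the root vertex.

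**Lemma 4.** If an event $\mathcal A$ is determined by $\mathrm{Ball}_n$, with $n\ge1$, then
$$\mathbb P(Q_\infty\in\mathcal A)\le Cn^4\,W(\mathcal A)^{1/5}.$$

*Proof.* The expected number of vertices of $\mathrm{Ball}_n(Q_\infty)$ is $O(n^4)$ [CD, M]. So it has more than $M$ vertices with probability at most $Cn^4/M$.

The faces of a ball are connected through shared edges, so each of its holes is bounded by a simple cycle. By Euler's formula, a ball with at most $M$ vertices has at most $M$ quadrangles, and hence at most $2M$ holes.

Since $Q_\infty$ is one-ended, filling the finite holes of its ball gives a finite map $h$ with a single hole, of perimeter $2k(h)$ say. By local convergence and (1), the probability of obtaining a given $h$ is at most
$$\lim_{f\to\infty}\frac{|\mathcal S_{k(h),f-|h|}|}{|\mathcal S_{1,f}|}=g^{|h|}\frac{\Gamma_{k(h)}}{\Gamma_1}\le Ck(h)^3g^{|h|}Z_{k(h)}.$$

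Now sum over the $h$ whose ball belongs to $\mathcal A$ and has at most $M$ vertices. For these, $k(h)\le M$. Filling the hole of $h$ with any element of $\mathcal S_{k(h)}$ gives a finite quadrangulation with the same ball. Each finite quadrangulation arises at most once for each hole of its ball. Hence $\sum_hg^{|h|}Z_{k(h)}\le2M\,W(\mathcal A)$, and
$$\mathbb P(Q_\infty\in\mathcal A)\le Cn^4/M+CM^4W(\mathcal A).$$
Take $M=W(\mathcal A)^{-1/5}$, or let $M\to\infty$ if $W(\mathcal A)=0$. ∎

## 3. Detecting a connected set in a planar graph

Let $G$ be a finite connected planar graph with a root vertex $o$, and let $\Sigma\subset V(G)$. Under $\mathbf P$, let $(\omega_x)_{x\in\Sigma}$ be independent Bernoulli$(p)$ variables. For $A\subset\Sigma$, let $\mathbf P_A$ be $\mathbf P$ conditioned on $\omega\equiv1$ on $A$.

Call a pair $(X,A)$ *$(n,K,a,R)$-regular* if $X$ is a connected vertex set containing $o$, $A\subset X\cap\Sigma$, $|A|\ge an$, and
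$$|B_r(X)|\le Knr^2,\qquad\operatorname{cov}_r(X)\le Kn/r^2\qquad\text{for all integers }1\le r\le3R. \tag{4}$$

**Proposition 5.** Given $K\ge1$, $a>0$ and $p\in(0,1)$, there are $R\in\mathbb N$ and $c>0$ with the following property. For all $G,o,\Sigma$ and $n\ge1$, there is an event $E$ such that $\mathbf P(E)\le e^{-cn}$, while $\mathbf P_A(E^c)\le3e^{-cn}$ for every $(n,K,a,R)$-regular pair $(X,A)$.

Planarity enters only through the following consequence of [JL, Theorem 2], which builds on work of Fujiwara and Papasoglu.

*There is a universal integer $D$ such that, for each $r\ge1$, the vertices of any connected planar graph can be partitioned into sets of diameter at most $Dr$, with every set of diameter at most $r$ meeting at most three parts.*

*Proof of Proposition 5.* Define
$$K_1=(3+D^2)K,\qquad b=\frac a{8K_1},\qquad\beta=\frac{(1-p)b}4,\qquad h=\frac{(1-p)a}{16}.$$
For an integer $J$, put
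$$R=4^J,\qquad\delta=e^{-\beta^2J},\qquad\eta=K\delta+\frac{2K_1}R,\qquad\lambda=\frac{10KJ}{hR^2}.$$
Since $J\eta\to0$, we can fix $J$ so large that
$$bJ\ge1,\qquad\delta\le\tfrac14,\qquad D2^J\le3R,\qquad5KJ\eta\le h^2. \tag{5}$$
Below, $(X,A)$ denotes an arbitrary regular pair. The family $\mathcal U$, the partitions, the random set $S$ and the event $E$ do not depend on it.

**Step 1: a small family of sets, one of which contains $X$.** Put $M=Kn/R^2$ and $V=9KnR^2$. Consider the vertex sets $\Lambda\ni o$ that are connected by jumps of length at most $3R$ and satisfy $|\Lambda|\le M$ and $|B_{3R}(\Lambda)|\le V$. Let $\mathcal U$ be the family of their neighbourhoods $B_R(\Lambda)$.

Fix a total order on $V(G)$. Explore such a set $\Lambda$ starting from $o$. At each step, take the first unqueried vertex within distance $3R$ of a known element of $\Lambda$, and ask whether it belongs to $\Lambda$. The answers determine $\Lambda$. Padded with zeros, they form a binary word of length $\lfloor V\rfloor$ with at most $M$ ones. Hence
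$$|\mathcal U|\le(eV/M)^M=(9eR^4)^M\le\exp(9KJn/R^2). \tag{6}$$

Let $\Lambda$ be a maximal subset of $X$ that contains $o$ and has pairwise distances greater than $R$. Then $X\subset B_R(\Lambda)$. As $X$ is connected, $\Lambda$ is connected by jumps of length at most $2R+1$. The two size conditions follow from (4). So there is a set $U_X\in\mathcal U$ with
$$X\subset U_X,\qquad|U_X|\le KnR^2.$$

**Step 2: cells.** For $1\le j\le J$, take the partition above with $r=2^j$. Cut each part into *cells* of exactly $16^j$ vertices and at most one smaller cell. Let $P_j(x)$ be the cell containing $x$.

At most $3Kn4^{-j}$ of the original parts meet $X$. They lie in $B_{D2^j}(X)$, so they contain at most $KD^2n4^j$ vertices in total. Consequently,
$$X\text{ meets at most }K_1n4^{-j}\text{ cells of level }j. \tag{7}$$
In particular, the union over all levels of the cells meeting $X$ has at most $\sum_jK_1n4^j\le2K_1nR$ vertices.

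**Step 3: a sparse set that captures much of $A$.** For $x\in\Sigma$, define
$$w_x=\sum_{j=1}^J4^{-j}\sum_{\substack{y\in\Sigma\cap P_j(x)\\y<x}}(\omega_y-p),\qquad S=\{x\in\Sigma:w_x\ge\beta J\}.$$
The sum of the squared coefficients of the variables $\omega_y$ in $w_x$ is at most
$$\sum_{i,j\le J}4^{-i-j}16^{\min(i,j)}=\sum_{i,j\le J}4^{-|i-j|}\le2J. \tag{8}$$
By Hoeffding's inequality, under $\mathbf P_A$ a deviation of $w_x$ from its mean by $\beta J$ in a given direction has probability at most $\delta$. This mean is
$$\mathbf E_Aw_x=(1-p)\sum_j4^{-j}\,\#\{y\in A\cap P_j(x):y<x\}.$$

Call $x\in A$ *poor at level $j$* if the last cardinality is less than $b4^j$. Each cell of level $j$ contains at most $b4^j+1$ such points. By (7) and (5), the number of poor pairs $(x,j)$ is at most
$$K_1n(bJ+1)\le anJ/4.$$
So at least $an/2$ points of $A$ are poor at no more than $J/2$ levels. Each of these points has $\mathbf E_Aw_x\ge2\beta J$. On the other hand, $\mathbf E_Aw_x=0$ if none of the cells of $x$ meets $X$. It follows that
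$$\mathbf E_A|A\cap S|\ge\frac{3an}8,\qquad\mathbf E_A|U_X\cap S|\le\delta KnR^2+2K_1nR=\eta nR^2.$$

Put $\Delta=2\cdot16^J$. Each of these two counts depends on at most $\Delta KnR^2$ variables, and changing one variable changes the count by at most $\Delta$. McDiarmid's bounded differences inequality gives $c=c(K,a,p)>0$ such that
$$|A\cap S|\ge an/4\quad\text{and}\quad|U_X\cap S|\le2\eta nR^2 \tag{9}$$
with $\mathbf P_A$-probability at least $1-2e^{-cn}$.

**Step 4: the event.** Define
$$Y_U=\sum_{x\in U\cap S}\Big(\omega_x-p-\frac\lambda8\Big),\qquad E=\{Y_U\ge hn\text{ for some }U\in\mathcal U\}.$$
Whether $x\in S$ depends only on the $\omega_y$ with $y<x$. Also, $\mathbf Ee^{\pm\lambda(\omega_x-p)}\le e^{\lambda^2/8}$. Revealing the variables in order therefore gives $\mathbf Ee^{\lambda Y_U}\le1$. By (6),
$$\mathbf P(E)\le|\mathcal U|\,e^{-\lambda hn}\le e^{-KJn/R^2}.$$

Next put $Y'=\sum_{x\in(U_X\setminus A)\cap S}(\omega_x-p+\lambda/8)$. The same argument gives $\mathbf E_Ae^{-\lambda Y'}\le1$, so $\mathbf P_A(Y'<-hn)\le e^{-\lambda hn}$. If (9) holds and $Y'\ge-hn$, then
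$$Y_{U_X}\ge(1-p)|A\cap S|+Y'-\frac\lambda4|U_X\cap S|\ge4hn-hn-\frac{5KJ\eta}h\,n\ge2hn.$$
Hence $E$ occurs. Decreasing $c$ if necessary completes the proof. ∎

## 4. The geometry near a simple boundary

**Proposition 6.** There is a universal constant $K_0\ge1$ with the following property. For each integer $r\ge1$ there is $c_r>0$ such that, for all sufficiently large $n$,

(a) $\mathbb P_n\big(|B_r(\partial q)|>K_0nr^2\big)\le e^{-c_rn}$;

(b) $\mathbb P_n\big(\operatorname{cov}_r(\partial q)>K_0n/r^2\big)\le e^{-c_rn}$.

A *labelled tree* is a rooted plane tree with integer labels that differ by at most one across each edge.

### Proof of (a)

We use the Cori–Vauquelin–Schaeffer bijection [CS]. It encodes a rooted quadrangulation with root vertex $\rho$ by a labelled tree on the other vertices. The labels are the distances to $\rho$, and the root of the tree has label 1. Each face contributes one tree edge:

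- a face labelled $(\ell,\ell+1,\ell+2,\ell+1)$ contributes one of its sides labelled $(\ell+1,\ell+2)$;
- a face labelled $(\ell,\ell+1,\ell,\ell+1)$ contributes the diagonal between its corners labelled $\ell+1$.

Let $q\in\mathcal S_n$ with $n\ge2$. As in [CM, §1.3], add a vertex $\rho$ in the external face and join it to the $n$ black boundary vertices. Root the result at the edge from $\rho$ to the old root vertex.

The faces at $\rho$ are the $n$ new faces. They are labelled $(0,1,2,1)$, and their vertices labelled 2 are distinct because the boundary is simple. So in the associated tree, the $n$ vertices labelled 1 are leaves attached to distinct vertices labelled 2. There are $|q|$ other edges.

Now delete the root of the tree. This injects $\mathcal S_n$ into $\mathcal T_2$, where $\mathcal T_\ell$ is the class of labelled trees with root label $\ell$ and all labels at least 2, in which each vertex labelled 2 may also carry one *extra leaf* labelled 1. The image of $q$ has $|q|$ ordinary edges and $n-1$ extra leaves.

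Put $m=r+3$ and
$$x=\frac29\Big(1-\frac2{m^2}\Big),\qquad z=1+\frac1{16m^4},\qquad z_\ell=\begin{cases}z&2\le\ell<m,\\1&\ell\ge m.\end{cases}$$
Give weight $g$ to each ordinary edge, $x$ to each extra leaf, and $z_\ell$ to each vertex labelled $\ell\ge2$. Let $F_\ell$ be the total weight of $\mathcal T_\ell$. Decomposing at the root gives
$$F_2=z(H+xH^2),\qquad H=\frac1{1-g(F_2+F_3)},$$
$$F_\ell=\frac{z_\ell}{1-g(F_{\ell-1}+F_\ell+F_{\ell+1})}\qquad(\ell\ge3),$$
where the fractions denote geometric series. By induction on the height of the trees, $(F_\ell)$ is bounded by any nonnegative supersolution of this system. We claim that one is given by
$$\widehat F_\ell=2(1-u_\ell),\qquad u_\ell=\frac{(m-\ell)_+^2}{4m^4}\le\frac1{4m^2}.$$

For $\ell\ge3$, the required inequality reads
$$z_\ell\le(1-u_\ell)(1+\bar u_\ell),\qquad\bar u_\ell=\tfrac13(u_{\ell-1}+u_\ell+u_{\ell+1}).$$
It is immediate for $\ell\ge m$. For $3\le\ell<m$ we have $\bar u_\ell=u_\ell+1/(6m^4)$, so the right side equals
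$$1-u_\ell^2+\frac{1-u_\ell}{6m^4}\ge1-\frac1{16m^4}+\frac1{8m^4}=z.$$
For $\ell=2$, the bound $\widehat F\le2$ gives $\widehat H\le3/2$. Hence
$$z(\widehat H+x\widehat H^2)\le2z\Big(1-\frac1{2m^2}\Big)\le2\Big(1-\frac1{4m^2}\Big)\le\widehat F_2.$$
This proves the claim, so $F_2\le2$.

Let $V(q)$ be the number of vertices with labels in $[2,m-1]$. The injection gives $Z_nx^{n-1}\mathbb E_n[z^V]\le2$. By (1), and since $m\ge4$,
$$\mathbb E_n[z^V]\le Cn^{5/2}e^{3n/m^2}.$$
As $\log z\ge1/(32m^4)$, Markov's inequality yields
$$\mathbb P_n(V\ge128nm^2)\le Cn^{5/2}e^{-n/m^2}.$$
Every vertex of $B_r(\partial q)$ has label at most $r+2=m-1$. Thus $|B_r(\partial q)|\le n+V$, and (a) follows because $m\le4r$. ∎

### Proof of (b)

For $r<14$, cover the boundary by singletons. Assume from now on that $r\ge14$, and put
$$s=\lfloor r/14\rfloor,\qquad k=\lceil240n/s^2\rceil.$$
For large $n$, the number $k$ is at most a universal constant times $n/r^2$. So it suffices to bound $\mathbb P_n(\operatorname{cov}_r(\partial q)>k)$.

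**Step 1: passing to general boundaries.** We reverse the pruning decomposition of [BG, CM]. Let $\mathcal G_m$ be the set of rooted quadrangulations with a not necessarily simple boundary of length $2m$. Trees are allowed, and $\mathcal G_0$ consists of the vertex map. The generating function in [BG] (see [CM, §1.2]) gives
$$W_m:=\sum_{q\in\mathcal G_m}g^{|q|}=\frac{2^{m+1}(2m)!}{m!\,(m+2)!},\qquad\sum_{m\ge0}8^{-m}W_m=\sum_{m\ge0}m8^{-m}W_m=\frac43.$$
Thus the weights $\frac34\,8^{-m}g^{|q|}$ define a probability law on $\bigcup_m\mathcal G_m$, under which the half-perimeter has mean 1.

Given $q\in\mathcal S_n$, attach independent samples from this law in its $2n$ external corners. The resulting map $q'$ determines $q$ and the attachments, and distances within $q$ are unchanged. By Markov's inequality, $q'$ has half-perimeter at most $5n$ with probability at least $1/2$. Since $\kappa^{-n}(3/4)^{2n}=8^{-n}$, we obtain
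$$\kappa^{-n}Z_n\,\mathbb P_n(\operatorname{cov}_r(\partial q)>k)\le2\sum_{m=n}^{5n}\ \sum_{\substack{q'\in\mathcal G_m\\\operatorname{cov}_r(\partial q')>k}}8^{-m}g^{|q'|}. \tag{10}$$
The right side only increases if we sum over maps with a marked vertex.

**Step 2: encoding.** We use the following bijection ([BG]; [CM, §2]). Elements $q'\in\mathcal G_m$ with a marked vertex correspond to bridges $0=b_0,b_1,\dots,b_{2m}=0$ with steps $\pm1$, together with a labelled tree of root label 0 at each *down-step* $i$, that is, each $i$ with $b_{i+1}=b_i-1$. The trees have $|q'|$ edges in total.

The indices correspond to the successive boundary vertices $v_0,\dots,v_{2m-1}$, and the tree at $i$ is rooted at $v_i$. Shift the labels of that tree by $b_i$. The standard distance bound, obtained by following successors, states that for down-steps $i<j$,
$$d(v_i,v_j)\le b_i+b_j-2\ell_{ij}+2. \tag{11}$$
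Here $\ell_{ij}$ is the least shifted label in the trees at indices in $[i,j]$.

Labelled trees with root label 0 have total weight $\sum_\theta g^{|\theta|}=2$, where $|\theta|$ counts edges. Under the law $g^{|\theta|}/2$, the formula of [BDG] gives
$$\mathbb P(\text{some label is less than }-s)=\frac2{(s+2)(s+3)}. \tag{12}$$

Consider an infinite sequence of independent letters. Each letter is "up" with probability $1/2$, and "down, with tree $\theta$" with probability $g^{|\theta|}/4$. The first $2m$ letters encode a given marked map $q'$ with probability exactly $8^{-m}g^{|q'|}$.

**Step 3: blocks.** Split the indices $0,1,2,\dots$ into consecutive blocks. A block starting at $\alpha$ ends at the first $\beta\ge\alpha$ such that either $|b_{\beta+1}-b_\alpha|>s$, or letter $\beta$ carries a tree with an unshifted label less than $-s$.

The block lengths are independent and identically distributed. By Kolmogorov's inequality and (12), a block has length at most $\tau$ with probability at most $3\tau/s^2$. So it is longer than $s^2/6$ with probability at least $1/2$.

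If the first $k$ blocks have total length less than $10n$, then at most $60n/s^2\le k/4$ of them are longer than $s^2/6$. By Hoeffding's inequality, this has probability at most $e^{-k/8}$.

Suppose now that the first $2m$ letters encode $q'$. Let $[\alpha,\gamma]$ be a nonempty intersection of a block with $[0,2m-1]$. On this interval $|b_i-b_\alpha|\le s$, and the trees at indices in $[\alpha,\gamma-1]$ have shifted labels at least $b_\alpha-2s$.

- If $[\alpha,\gamma-1]$ contains no down-step, then $\gamma-\alpha\le s$.
- Otherwise, every index in $[\alpha,\gamma]$ is within $2s+1$ of such a down-step, because runs of up-steps have length at most $2s$. By (11), the vertices at any two such down-steps are within distance $6s+2$.

In both cases $\{v_\alpha,\dots,v_\gamma\}$ has diameter at most $10s+4\le r$.

Each inner sum in (10) is therefore at most $e^{-k/8}$. By (1),
$$\mathbb P_n(\operatorname{cov}_r(\partial q)>k)\le Cn^{7/2}e^{-k/8},$$
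which proves (b). ∎

## 5. Percolation inside a quadrangulation

### Sites

A *flap* is a face incident to a white vertex of degree one. Except in a quadrangulation with only one face, a flap lies between two distinct parallel edges joining a black vertex $u$ to a white vertex $v$. It contains a pendant edge attached to $u$.

Flaps that share an edge have the same $u$ and $v$, so flaps form chains. A closed chain covers the whole sphere. If every face is a flap, we declare that the map has no sites.

In every other quadrangulation, a maximal chain of $k$ flaps lies between distinct parallel edges $e_0,\dots,e_k$, listed clockwise around $u$. Distinct maximal chains share no edge. A *site* is a maximal chain with $k\in\{1,2\}$ that does not contain the root edge, either among the $e_i$ or as a pendant edge. It is *closed* if $k=1$ and *open* if $k=2$.

In an open site, the *optional edges* are the middle edge $e_1$ and the pendant edge between $e_1$ and $e_2$. Deleting them, together with the leaf of that pendant edge, closes the site. The reverse operation opens it.

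These operations preserve colours and leave $u$ and $v$ with degree at least two. So they do not affect whether any face outside the site is a flap, and they neither create nor destroy sites.

The *skeleton* $G$ of $Q$ is obtained by closing all sites. Identify each site with its leaf in $G$, so that the sites form a set $\Sigma\subset V(G)$. For finite $G$, the rooted quadrangulations with skeleton $G$ are exactly the maps $G^\omega$, for $\omega\in\{0,1\}^\Sigma$, in which the sites with $\omega_x=1$ are open. These maps are distinct because rooted maps have no nontrivial automorphisms. Each contains $G$ isometrically and is a submap of $G^{\mathbf 1}$.

Since $W(G^\omega)=W(G)\,g^{\sum_x\omega_x}$, we have the following fact.

> Under $W$, given the skeleton, the variables $\omega_x$ are independent Bernoulli variables with parameter $p=g/(1+g)=1/13$.

Let $T$ be a subtree of $G^{\mathbf 1}$ containing the root edge. Define
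$$A(T)=\{x\in\Sigma:T\text{ uses an optional edge of }x\},\qquad X(T)=(V(T)\cap V(G))\cup A(T).$$
Then
$$T\subset G^\omega\iff\omega\equiv1\text{ on }A(T). \tag{13}$$

The set $V(T)\cap V(G)$ is connected in $G$, since each optional edge is pendant or parallel to an edge of $G$. Each vertex of $A(T)$ is adjacent to this set. So $X(T)$ is connected in $G$, contains the root vertex, and lies within distance one of $T$.

### Almost all copies of a tree are regular

Put $K=9K_0$, $a=g^4/2$ and $p=1/13$, and let $R$ be given by Proposition 5. If $T\subset Q$ has $n$ edges, call $(Q,T)$ *regular* when $(X(T),A(T))$ is $(n,K,a,R)$-regular in the skeleton $G$. This property depends only on $G$ and $T$.

**Lemma 7.** There are $c,C>0$ such that, for every $n\ge2$ and every rooted plane tree $t$ with $n$ edges,
$$\mathbb P_n\big(\operatorname{glue}_t(q)\text{ is not regular}\big)\le Ce^{-cn}.$$

*Proof.* We first check (4). By (3) and Proposition 6, outside an event of probability at most $Ce^{-cn}$ we have
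$$|B_r(V(T))|\le K_0nr^2,\qquad\operatorname{cov}_r(V(T))\le K_0n/r^2\qquad(1\le r\le3R+1).$$
Recall that $G$ is isometric in $Q$ and that $X(T)\subset B_1(V(T))$. Hence, in $G$, for $r\le 3R$,
$$|B_r(X(T))|\le K_0n(r+1)^2\le Knr^2.$$
For $r\ge3$ we also have $\operatorname{cov}_r(X(T))\le K_0n/(r-2)^2\le Kn/r^2$. For $r\le2$, use singletons and $|X(T)|\le K_0n$. This proves (4).

It remains to show that $|A(T)|\ge an$. Let $e$ be a boundary edge of $q$, with black end $u$ and white end $v$. Call $e$ *padded* if there are edges $e',e''$ parallel to $e$ such that

- $e$ and $e'$ bound a single inner face, containing a pendant edge attached to $u$;
- $e'$ and $e''$ bound a single inner face, containing a pendant edge attached to $v$.

For a set $I$ of boundary positions, inserting these two faces at each position of $I$ is a bijection from $\mathcal S_{n,f}$ onto the maps of $\mathcal S_{n,f+2|I|}$ that are padded on $I$. So under $\mathbb P_n$ the boundary edges are padded independently, each with probability $g^2$.

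Suppose that both boundary edges glued to form a non-root edge $e$ of $T$ are padded. Then $e$ has a flap on each side, and the next face on each side is not a flap. Thus $e$ is the middle edge of an open site, and this site belongs to $A(T)$. Different edges give different sites.

Therefore $|A(T)|$ dominates a binomial variable with parameters $n-1$ and $g^4=2a$. Hoeffding's inequality finishes the proof. ∎

### Proof of Theorem 1

For each finite skeleton $G$, let $E_G$ be the event given by Proposition 5. Put
$$\mathcal E=\{G^\omega:\ G\text{ a skeleton},\ \omega\in E_G\}.$$
Then $W(\mathcal E)\le e^{-cn}$. The set $\mathcal E$ depends on $n$ but not on $t$.

Let $\overline W(G)=\sum_\omega W(G^\omega)$. By (13), the contribution of regular pairs to $\sum_{Q\notin\mathcal E}W(Q)N_t(Q)$ is
$$\sum_G\overline W(G)\sum_{\substack{T\subset G^{\mathbf 1},\ T\cong t\\T\text{ regular}}}p^{|A(T)|}\,\mathbf P_{A(T)}(E_G^c)\le3e^{-cn}\sum_QW(Q)N_t(Q)=3e^{-cn}Z_n.$$
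By (2) and Lemma 7, the other pairs contribute at most $Ce^{-cn}Z_n$.

Average over $t$ with respect to $\nu$, and use $Z_n\le C\kappa^n$. We get a universal $c_1>0$ such that
$$W(\mathcal E)\le e^{-2c_1n},\qquad\sum_{Q\notin\mathcal E}W(Q)N_\nu(Q)\le Ce^{-2c_1n}\kappa^n.$$
Markov's inequality gives
$$W\big(N_\nu\ge e^{-c_1n}\kappa^n\big)\le Ce^{-c_1n}.$$
This event is determined by $\mathrm{Ball}_n$. By Lemma 4, its probability for $Q_\infty$ is at most $Cn^4e^{-c_1n/5}$. The theorem follows with $c=c_1/6$. ∎

### Proof of Corollary 2

Apply Theorem 1 and the Borel–Cantelli lemma twice. First let $\nu$ be the point mass at the path. Then let $\nu$ be uniform on the rooted plane trees with $n$ edges, of which there are at most $4^n$. This proves both bounds for walks starting with the root edge and for subtrees containing it.

Moving the root to the next edge around the root vertex is a bijection on rooted quadrangulations of each size. It is continuous for the local topology, so it preserves the law of $Q_\infty$. The same bounds therefore hold almost surely for each of the finitely many edges at the root vertex. Summing over these edges completes the proof. ∎

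## 6. Proof of Theorem 3

Let $(Q_{m,f},P)$ be uniform among rooted quadrangulations with $f$ faces carrying an $m$-step self-avoiding walk that starts with the root edge. There are $|\mathcal S_{m,f}|$ such pairs. We use two facts from [CC, §1, Theorem 1 and Corollary 2].

1. As $f\to\infty$ and then $m\to\infty$, the pair $(Q_{m,f},P)$ converges locally to $(Q^\to,P^\to)$.
2. Let $o$ be the root vertex of $Q^\to$ and $e_1,e_2,\dots$ the edges of $P^\to$. The families $\big(d(o,e_i)/\sqrt i\big)_{i\ge1}$ and $\big(|B_r(o)|/r^4\big)_{r\ge1}$ are tight.

For $m=1$, the limit as $f\to\infty$ is the UIPQ, and $A(P)$ is empty.

Sites, skeletons and the set $A(P)$ are defined by local rules, so they make sense for infinite maps. List the vertices $v_1,v_2,\dots$ of the skeleton by breadth-first search from the root edge, breaking ties by the cyclic order of edges. Put $\zeta_i=\omega_{v_i}-p$ if $v_i$ exists and is a site, and $\zeta_i=0$ otherwise. Define
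$$\Phi_J=\sum_{j=1}^J4^{-j}\sum_{i\le16^j}\zeta_i.$$
This is a function of the rooted map alone. We show that it separates the two laws.

**Conditional law.** Let $\alpha\subset\eta\subset\sigma$ be the sets of indices $i\le16^J$ for which $v_i$ is, respectively, in $A(P)$, an open site, and a site. The triple $(\sigma,\alpha,\eta)$ is determined by a ball of bounded radius in the decorated map.

Closing the sites in $\eta\setminus\alpha$ preserves the walk and the skeleton. It is a bijection from the pairs with $f$ faces and data $(\sigma,\alpha,\eta)$ onto the pairs with $f-|\eta\setminus\alpha|$ faces and data $(\sigma,\alpha,\alpha)$. By (1), $|\mathcal S_{m,f-i}|/|\mathcal S_{m,f}|\to g^i$. So in both limiting models,
$$\mathbb P(\sigma,\alpha,\eta)=g^{|\eta\setminus\alpha|}\,\mathbb P(\sigma,\alpha,\alpha).$$
Given $(\sigma,\alpha)$, the sites in $\sigma\setminus\alpha$ are therefore open independently with probability $p$. The computation in (8) gives
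$$\mathbb E[\Phi_J\mid\sigma,\alpha]=(1-p)\sum_{j=1}^J4^{-j}a_j,\qquad\operatorname{Var}(\Phi_J\mid\sigma,\alpha)\le J, \tag{14}$$
where $a_j=\#\{i\le16^j:v_i\in A(P)\}$.

**The UIPQ.** Here every $a_j$ is zero. By Chebyshev's inequality,
$$\mathbb P\big(\Phi_J(Q_\infty)>J^{3/4}\big)\to0.$$

**The folded half-plane.** Fix $\varepsilon>0$. By the padding bijection in Lemma 7 and by (1), in the limit the non-root edges of $P^\to$ are padded on both sides independently, each with probability $2a$. Combine the law of large numbers with fact 2 and Markov's inequality. We obtain constants $L,L'$ such that, for all large $\ell$, the following hold together with probability at least $1-\varepsilon$:

- at least $a\ell$ of the edges $e_1,\dots,e_\ell$ are middle edges of open sites;
- at most $a\ell/2$ of the edges $e_1,\dots,e_\ell$ are farther than $L\sqrt\ell$ from $o$;
- $|B_{L\sqrt\ell+2}(o)|\le L'\ell^2$.

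On this event, at least $a\ell/2$ of the first $L'\ell^2$ vertices of the skeleton belong to $A(P^\to)$. Taking $\ell=\lfloor4^j/\sqrt{L'}\rfloor$ gives a constant $b>0$ such that
$$\mathbb P(a_j\ge b4^j)\ge1-\varepsilon\qquad\text{for all large }j.$$

By Markov's inequality, for large $J$, with probability at least $1-3\varepsilon$ we have $a_j\ge b4^j$ for at least half of the indices $j\le J$. The conditional mean in (14) is then at least $(1-p)bJ/2$, while the conditional variance is at most $J$. Since $\varepsilon$ was arbitrary,
$$\mathbb P\big(\Phi_J(Q^\to)>J^{3/4}\big)\to1.$$
The two laws are at total variation distance one, so they are mutually singular. ∎
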